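# A short proof of the oracle inequalities for optimal transport map estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divol, Niles-Weed and Pooladian bounded the risk of the semi-dual estimator of an optimal transport map in terms of the metric entropy of the class of candidate potentials. We give one elementary argument for their bounded case, their strongly convex case and their improved rate. It eliminates the convex conjugate before any probability is used. It then needs only an exponential moment bound for finitely many functions, and no convexity of the candidates. In one corner of the parameter range, the improved rate is false as originally stated. There we prove the sharp replacement and give a counterexample.

## 1. Introduction

### Setting

Fix $R\in(0,\infty]$, let $\Omega=\{x\in\mathbb R^d:|x|<2R\}$, and let $P$ be a probability measure on $\{|x|<R\}$. Write $\|\cdot\|$ for the $L^2(P)$ norm, $\langle x\rangle=1+|x|$, and $\log_+=\max(1,\log)$. Covering numbers are denoted by $\mathcal N$.

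A *potential* is a differentiable function $\varphi:\Omega\to\mathbb R$ with $\varphi(0)=0$ and
$$
|\nabla\varphi(x)-\nabla\varphi(z)|\le\beta\max(\langle x\rangle,\langle z\rangle)^a\,|x-z|,\tag{S}
$$
for fixed $\beta,a\ge0$. This holds if $\|\nabla^2\varphi(x)\|_{\rm op}\le\beta\langle x\rangle^a$. The conjugate is $\varphi^*(y)=\sup_{z\in\Omega}\{z\cdot y-\varphi(z)\}\in[0,\infty]$.

Let $\varphi_0$ be a convex potential and $Q=(\nabla\varphi_0)_\sharp P$. We observe $X_i$ and $Y_i=\nabla\varphi_0(X_i')$ for $1\le i\le n$, where all the $X_i$ and $X_i'$ are independent with law $P$. The empirical measures of the $X_i$, $X_i'$ and $Y_i$ are $P_n$, $P_n'$ and $Q_n$. For a class $\mathcal F$ of potentials, put
$$
S(\varphi)=P\varphi+Q\varphi^*,\qquad S_n(\varphi)=P_n\varphi+Q_n\varphi^*,\qquad \hat\varphi\in\operatorname*{argmin}_{\mathcal F}S_n .
$$
As in [DNP], we take $\hat\varphi$ to exist and be measurable. The risk is $\mathcal R=\mathbb E\|\nabla\hat\varphi-\nabla\varphi_0\|^2$.

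The standing assumptions are a Poincaré inequality and an entropy bound:
$$
\operatorname{Var}_P(g)\le C_P\|\nabla g\|^2\quad\text{for all differentiable }g,\tag{P}
$$
$$
\log\mathcal N(h,\mathcal F,\|\cdot\|_{\infty,\eta})\le Dh^{-\gamma}\log_+(1/h)^q\quad(0<h\le1).\tag{E}
$$
Here $\|g\|_{\infty,\eta}=\sup_\Omega\langle x\rangle^{-\eta}|g(x)|$ and $\gamma,\eta,q\ge0$. With the convention $n^{-1/0}=0$, define
$$
\delta_n=n^{-\frac2{2+\gamma}}\vee n^{-\frac1\gamma},\qquad \delta_{n,m}=n^{-\frac{2(m-\gamma)}{2m+\gamma(m-4)}}.
$$

### Previous results

Hütter and Rigollet [HR] analysed this estimator for strongly convex wavelet expansions. Divol, Niles-Weed and Pooladian [DNP] treated general classes. We follow the statements and numbering of their arXiv version. Under (P) and (E), their main results state the following, up to logarithmic factors.

- **[DNP, Theorem 1].** Suppose $R<\infty$, the candidates are convex, and their gradients are bounded by $R$ on $\operatorname{supp}P$. Then $\mathcal R\lesssim\inf_{\mathcal F}S-S(\varphi_0)+\delta_n$, with a constant independent of $d$.
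- **[DNP, Theorem 2(1)].** Allow $R=\infty$ and non-convex candidates. For $\alpha>0$, let $\mathcal F_\alpha$ be the set of *$(\alpha,a)$-convex* candidates, meaning $\nabla^2\varphi(x)\succeq\alpha\langle x\rangle^aI$. Put $\ell^\star=\inf_{\mathcal F_\alpha}\|\nabla\varphi-\nabla\varphi_0\|^2$. Then $\mathcal R\lesssim\ell^\star+\delta_n$.
- **[DNP, Theorem 2(2)].** If also $\gamma<2$ and the following condition holds for some $m\ge2$, then $\mathcal R\lesssim\ell^\star+\delta_{n,m}$.

> **(C2)** Let $\bar\varphi\in\mathcal F$ and $\alpha>0$. Let $\mathcal G$ be a set of $(\alpha,a)$-convex functions of the form $\bar\varphi+t(\varphi-\bar\varphi)$, with $\varphi\in\mathcal F$ and $t\in[0,1]$. For $0<h<\tau$, consider
> $$B_\tau=\{g\in\mathcal G:\|\nabla g-\nabla\bar\varphi\|\le\tau\},\qquad B^*_\tau=\{g^*:g\in\mathcal G,\ \|\nabla g^*-\nabla\bar\varphi^*\|_{L^2(Q)}\le\tau\}.$$
> Their $h$-entropies, in $L^2(P)$ and $L^2(Q)$ respectively, are $O((\tau/h)^m)$ up to powers of $\log_+(1/h)$ and $\log_+(1/\tau)$.

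Chewi, Niles-Weed and Rigollet [CNR, Chapter 3] give a streamlined version of the proof under extra assumptions, including strongly convex candidates. Ding, Li and Xue [DLX] allow heavier tails. To remove strong convexity, they modify the estimator by restricting the supremum in the conjugate to a ball; see also [LDXL].

### What is new

**Theorem A.** *Assume (P) and (E). Fix any $\bar\varphi\in\mathcal F$, put $\ell=S(\bar\varphi)-S(\varphi_0)$, and let $n\ge3$.*

*(i) We have $\mathcal R\lesssim\ell+\delta_n$.*

*(ii) Suppose that $\gamma<2$ and that, for some $m\ge2$ and all $0<h<\tau$,*
$$
\log\mathcal N\big(h,\{\varphi\in\mathcal F:\|\nabla\varphi-\nabla\bar\varphi\|\le\tau\},L^2(P)\big)\le D(\tau/h)^m\log_+(1/h)^q.\tag{L}
$$
*Then $\mathcal R\lesssim\ell+\delta_{n,m}+n^{-1/\gamma}$.*

Here and below, $U\lesssim V$ means $U\le C(\log n)^cV$. The constants $C,c$ depend only on:

- the parameters in (S), (P), (E) and (L);
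- $K=\sup_{\varphi\in\mathcal F\cup\{\varphi_0\}}|\nabla\varphi(0)|$;
- $R$ if $R<\infty$, and otherwise a number $s$ with $Pe^{|x|/s}\le2$.

Neither $K$ nor $s$ is an extra hypothesis. By (E), the class is uniformly bounded near $0$, so (S) and Taylor's formula give $K<\infty$. The existence of $s$ is the classical fact that a Poincaré inequality implies exponential tails [BL]. That fact is the only result we import.

Section 3 deduces the three statements of [DNP] from Theorem A, with one necessary exception. The term $n^{-1/\gamma}$ in (ii) is absorbed by $\delta_{n,m}$ exactly when $m\ge2\gamma$. **In the remaining range $2\le m<2\gamma<4$, Theorem 2(2) of [DNP] is false as stated.** Section 4 shows that $n^{-1/\gamma}$ is the correct rate there. That section is not needed for any upper bound.

Theorem A also assumes less than [DNP]. It needs no convex or strongly convex candidate, and no entropy bound for conjugates. In particular, if $\varphi_0\in\mathcal F$, the unmodified estimator attains these rates even when $P$ is unbounded and $\varphi_0$ is merely convex.

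The main contribution is the proof. The argument of [DNP], in their Section 6 and Appendices A–F, controls the empirical process indexed by the pairs $(\varphi,\varphi^*)$. We write $S_n$ as a linear term plus a nonnegative term, and bound the latter from below *at each sample point*. This changes the proof as follows.

| In [DNP] | Here |
|---|---|
| Envelope, variance and entropy bounds for conjugates, in two separate cases | One pointwise lower bound |
| One-shot localization with an auxiliary $C^2$ norm | Not needed |
| Orlicz-norm concentration for suprema | Not needed |
| A two-metric maximal inequality for unbounded classes | A bound for finite families and a telescoping sum |

The one added ingredient is a short comparison of empirical and population norms, in Step 4.

**Credit for the ingredients.** Integrated against $P$, the pointwise bound is the stability estimate of [HR, Proposition 10] and [DNP, Proposition 1]. Growth of the *empirical* semi-dual is used for plug-in estimators in [BM]. Lemma B, and chaining along the estimator's own approximations, are in the spirit of [AB, RZ, AAV]. The use of level sets in Step 4 comes from the small-ball method [M]. Everything we need from these ideas is proved below.

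## 2. Proof of Theorem A

Write $\sigma(g)^2=\operatorname{Var}_P(g)$. The following lemma involves only the variance of the function actually selected, which is why no localization is needed. It applies equally to $P_n'$.

**Lemma B.** *Let $\hat g$ be a random element, depending arbitrarily on the data, of a fixed set of at most $e^H$ functions bounded by $b$, where $H,b>0$. Put $V=\mathbb E\,\sigma(\hat g)^2$. Then*
$$
|\mathbb E(P_n-P)\hat g|\le2\sqrt{VH/n}+2bH/n.
$$

*Proof.* Let $|\lambda|\le1/(2b)$ and $Z_g=n\lambda(P_n-P)g-n\lambda^2\sigma(g)^2$. Since $e^t\le1+t+t^2$ for $|t|\le1$, each fixed $g$ has $\mathbb Ee^{Z_g}\le1$. By Jensen's inequality,
$$
\exp(\mathbb EZ_{\hat g})\le\sum_g\mathbb Ee^{Z_g}\le e^H.
$$
Using both signs of $\lambda$ gives $|\mathbb E(P_n-P)\hat g|\le|\lambda|V+H/(n|\lambda|)$. Take $1/|\lambda|=2b+\sqrt{nV/H}$. ∎

We prove (i) and (ii) together, setting $m=\infty$ in case (i). We may assume $\ell<\infty$. Put
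$$
f=\hat\varphi-\bar\varphi,\qquad r^2=\mathbb E\|\nabla f\|^2,\qquad \varepsilon=n^{-1}\vee n^{-1/\gamma}.
$$

### Step 1. Restrict to a ball

By (S), every difference $g$ of two members of $\mathcal F\cup\{\varphi_0\}$ satisfies
$$
|g|,\ |\nabla g|\le W:=(1+2K+2\beta)\langle x\rangle^{a+2}.
$$
In particular $r<\infty$. Let $B=\{|x|<L\}$, where $L=R$ if $R<\infty$, and otherwise $L$ is a large constant multiple of $\log n$. Then $2B\subseteq\Omega$, and the tail bound gives
$$
P(W^2\mathbf 1_{B^c})\le n^{-2}.\tag{1}
$$

Put $\Lambda=\beta(1+2L)^a+L^{-1}\sup_BW\lesssim1$. Take $\varphi,\psi\in\mathcal F\cup\{\varphi_0\}$ and $x\in B$, and set
$$
v=\nabla\psi(x)-\nabla\varphi(x),\qquad z=x+\frac v{2\Lambda}\in2B.\tag{2}
$$
Both gradients are $\Lambda$-Lipschitz on $2B$, so
$$
(\psi-\varphi)(z)-(\psi-\varphi)(x)\ge v\cdot(z-x)-\Lambda|z-x|^2=\frac{|v|^2}{4\Lambda}.
$$
This proves a form of Landau's inequality:
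$$
\sup_B|\nabla\psi-\nabla\varphi|^2\le8\Lambda\sup_{2B}|\psi-\varphi|.\tag{3}
$$

### Step 2. Eliminate the conjugate

Define the Fenchel–Young gap
$$
\begin{aligned}
G_\varphi(x)&=\varphi(x)+\varphi^*(\nabla\varphi_0(x))-x\cdot\nabla\varphi_0(x)\\
&=\sup_{z\in\Omega}\{\varphi(x)-\varphi(z)+(z-x)\cdot\nabla\varphi_0(x)\}\ \ge0.
\end{aligned}\tag{4}
$$
Convexity of $\varphi_0$ gives $G_{\varphi_0}=0$. Hence $PG_\varphi=S(\varphi)-S(\varphi_0)$.

For $x\in B$, choose $z$ as in (2) with $\psi=\varphi_0$. The expression in braces is then at least $v\cdot(z-x)-\Lambda|z-x|^2$, so
$$
|\nabla\varphi-\nabla\varphi_0|^2\mathbf 1_B\le4\Lambda G_\varphi.\tag{5}
$$

Since $Y_i=\nabla\varphi_0(X_i')$, we have the identity
$$
S_n(\varphi)=(P_n-P_n')\varphi+P_n'G_\varphi+P_n'(x\cdot\nabla\varphi_0).\tag{6}
$$
Thus $S_n(\hat\varphi)\le S_n(\bar\varphi)$ reads $P_n'G_{\hat\varphi}\le P_n'G_{\bar\varphi}+(P_n'-P_n)f$.

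Put $u=|\nabla f|\mathbf 1_B$. By (5), $u^2\le8\Lambda(G_{\hat\varphi}+G_{\bar\varphi})$. Since $\mathbb EP_n'G_{\bar\varphi}=\ell$, we obtain
$$
\mathbb EP_n'u^2\le8\Lambda\big(2\ell+\mathbb E(P_n'-P_n)f\big).\tag{7}
$$
No conjugate appears in the rest of the proof.

### Step 3. Round $f$

Let $h_k=4^{-k}$, and let $J\lesssim1$ be the first index with $h_J\le\varepsilon$. For $0\le k\le J$ we have $\varepsilon/4\le h_k\le1$. Considering $\gamma\le1$ and $\gamma>1$ separately gives
$$
h_k^{1-\gamma}/n\lesssim\varepsilon,\qquad h_k^{-\gamma}/n\lesssim1.\tag{8}
$$

We construct random $f_0,\dots,f_J\in\mathcal F-\bar\varphi$ such that $f_k$ ranges over a fixed set of at most $e^{H_k}$ functions, and
$$
1\le H_k\lesssim h_k^{-\gamma},\qquad \sup_{2B}|f-f_k|\lesssim h_k,\qquad \sigma(f-f_k)\lesssim h_k^{\gamma/m}\|\nabla f\|+\frac1n.\tag{9}
$$
By (P) and $|f|\le W$, we can take $f_0=0$. For $k\ge1$, give each $g\in\mathcal F-\bar\varphi$ the following labels.

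1. The first ball containing $g$ in a fixed $h_k$-cover supplied by (E).
2. The least $\tau\in\{2^j/n:j=0,1,\dots\}$ with $\|\nabla g\|\le\tau$. There are $O(\log n)$ possibilities, because $\|\nabla g\|\le\|W\|$.
3. In case (ii) only, the first ball containing $g$ in a fixed $L^2(P)$-cover of $\{g':\|\nabla g'\|\le\tau\}$ of radius $\tau h_k^{\gamma/m}/2$, supplied by (L).

The logarithm of the number of label combinations is $\lesssim h_k^{-\gamma}$. Fix one function for each combination that occurs, and let $f_k$ be the one with the same labels as $f$.

The first label gives $\sup_{2B}|f-f_k|\le2(1+2L)^\eta h_k$. In case (i), the second label and (P) give $\sigma(f-f_k)\le2\sqrt{C_P}\,\tau$. In case (ii), the third label gives $\sigma(f-f_k)\le\tau h_k^{\gamma/m}$. Since $\tau\le2\|\nabla f\|+1/n$, this proves (9).

### Step 4. Compare $r^2$ with the left side of (7)

By (3) and (9), there is a deterministic $T\lesssim1$ such that $|\nabla f-\nabla f_k|\le t_k:=T2^{-k}$ on $B$ for all $0\le k\le J$. In particular $u\le t_0$. The sets $E_k=\{x\in B:|\nabla f_k(x)|>2t_k\}$ satisfy
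$$
\{u>3t_k\}\subseteq E_k\subseteq\{u>t_k\}.
$$
Therefore, pointwise,
$$
u^2\le9t_J^2+36\sum_{k=1}^Jt_k^2\mathbf 1_{E_k},\qquad\sum_{k=1}^Jt_k^2\mathbf 1_{E_k}\le\frac43u^2.\tag{10}
$$
For the first inequality, if $u>3t_J$, take the least $k$ with $u>3t_k$ and note that $u\le6t_k$. The second is a geometric sum.

Let $p=\mathbb EP(E_k)$. Lemma B for $\mathbf 1_{E_k}$, where $V\le p$, gives
$$
p\le\mathbb EP_n'(E_k)+2\sqrt{pH_k/n}+2H_k/n.
$$
Hence $p\le2\,\mathbb EP_n'(E_k)+8H_k/n$. Multiply by $t_k^2$ and sum over $k$. We have $t_J^2\lesssim\varepsilon$, and $t_k^2H_k/n\lesssim\varepsilon$ by (8). So (1) and (10) give
$$
r^2\lesssim\mathbb EP_n'u^2+\varepsilon.\tag{11}
$$

### Step 5. Bound the right side of (7)

Write
$$
f=f\mathbf 1_{B^c}+(f-f_J)\mathbf 1_B+\sum_{k=1}^Jg_k,\qquad g_k=(f_k-f_{k-1})\mathbf 1_B.
$$
By (1) and (9), the first two terms contribute $\lesssim\varepsilon$ to $\mathbb E(P_n'-P_n)f$. The function $g_k$ takes at most $e^{H_k+H_{k-1}}$ values. Again by (1) and (9),
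$$
|g_k|\lesssim h_k,\qquad\big(\mathbb E\,\sigma(g_k)^2\big)^{1/2}\lesssim\min(h_k,h_k^{\gamma/m}r)+\frac1n.
$$
Apply Lemma B to $P_n$ and to $P_n'$, and use (8):
$$
|\mathbb E(P_n'-P_n)g_k|\lesssim\min(h_k,h_k^{\gamma/m}r)\,h_k^{-\gamma/2}n^{-1/2}+\varepsilon.\tag{12}
$$

*Case $\gamma\ge2$.* The right side of (12) is $\lesssim\varepsilon^{1-\gamma/2}n^{-1/2}+\varepsilon=2\varepsilon$. Summing over $k$ and using (7) and (11) gives $r^2\lesssim\ell+\varepsilon$.

*Case $\gamma<2$.* Put $\theta=\frac{1-\gamma/2}{1-\gamma/m}\in(0,1]$. Then
$$
\min(h,h^{\gamma/m}r)\le h^{1-\theta}(h^{\gamma/m}r)^\theta=h^{\gamma/2}r^\theta.
$$
So (7), (11) and (12) give $r^2\lesssim\ell+\varepsilon+r^\theta n^{-1/2}$. Since $r<\infty$, it follows that
$$
r^2\lesssim\ell+\varepsilon+n^{-1/(2-\theta)}.
$$
The last term is at least $1/n$. It equals $n^{-2/(2+\gamma)}$ when $m=\infty$, and $\delta_{n,m}$ otherwise.

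Finally, (1) and (5) give $\|\nabla\bar\varphi-\nabla\varphi_0\|^2\le4\Lambda\ell+n^{-2}$. Hence $\mathcal R\lesssim r^2+\ell+n^{-2}$, which proves Theorem A. ∎

If $\hat\varphi$ minimizes $S_n$ only up to a fixed error, the same proof applies with that error added to $\ell$.

## 3. Deduction of the theorems of [DNP]

**Theorem 1.** Apply Theorem A(i) and take the infimum over $\bar\varphi\in\mathcal F$. The gradient bound on $\operatorname{supp}P$ gives
$$
K\le\max\{|\nabla\varphi_0(0)|,\ R+\beta R(1+R)^a\}.
$$
The dimension enters no constant.

**Theorem 2(1).** Let $\bar\varphi\in\mathcal F_\alpha$ and $v=\nabla\varphi_0(x)-\nabla\bar\varphi(x)$. Using strong convexity in (4) gives
$$
G_{\bar\varphi}(x)\le\sup_z\Big\{v\cdot(z-x)-\frac\alpha2|z-x|^2\Big\}\le\frac{|v|^2}{2\alpha}.\tag{13}
$$
Thus $\ell\le\|\nabla\bar\varphi-\nabla\varphi_0\|^2/(2\alpha)$. Apply Theorem A(i) and take the infimum over $\mathcal F_\alpha$.

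**Theorem 2(2).** Let $\bar\varphi\in\mathcal F_\alpha$ and $t=\alpha/(4\beta)\le1$. By (S), every member of $\mathcal G=\bar\varphi+t(\mathcal F-\bar\varphi)$ is $(\alpha/2,a)$-convex. Apply the first half of (C2) to $\mathcal G$, at radii $th<t\tau$, and undo the dilation. Since $\log_+(1/\tau)\le\log_+(1/h)$, this gives (L), after enlarging $D$ and $q$. Theorem A(ii) and (13) yield
$$
\mathcal R\lesssim\ell^\star+\delta_{n,m}+n^{-1/\gamma}.
$$
The last term is at most $\delta_{n,m}$ when $m\ge2\gamma$. This is trivial for $\gamma=0$, and otherwise follows from
$$
\frac1\gamma-\frac{2(m-\gamma)}{2m+\gamma(m-4)}=\frac{(2-\gamma)(m-2\gamma)}{\gamma\,(2m+\gamma(m-4))}.
$$

**Remark.** The stated rate also holds for $m<2\gamma$ when $m$ bounds the dimension of the support, as in [DNP, Lemma 1]. Suppose that $B\cap\operatorname{supp}P$ has $t$-nets of size $\lesssim t^{-m}$ for $t\le1$. In Step 3, replace the first label by the values of $g$ and $\nabla g$ on a $\sqrt{h_k}$-net, rounded to precision $h_k$. By Taylor's formula, $|f-f_k|+|\nabla f-\nabla f_k|^2\lesssim h_k$ on $B\cap\operatorname{supp}P$, which is all that Steps 4 and 5 need from that label. The proof then runs with $\gamma$ replaced by $m/2$, with constants now depending on $d$. It gives the rate $n^{-2/m}\le\delta_{n,m}$.

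## 4. The term $n^{-1/\gamma}$ is necessary

The last display of [DNP, Section 6.3] contains a term $n^{1/2-1/\gamma}$. It contributes $n^{-1/\gamma}$ to the risk, but is missing from their statement. We show that it cannot be removed.

**Proposition C.** *Let $1<\gamma<2$, $d=24$, $R=\infty$ and $a=0$. Let $P$ be uniform on $[0,1]^d$ and $\varphi_0=|x|^2/2$. There is a class $\mathcal F\ni\varphi_0$ of smooth potentials with $\frac12I\preceq\nabla^2\varphi\preceq\frac32I$ such that:*

- *(E) holds with exponent $\gamma$, for every $\eta\ge0$;*
- *both halves of (C2) hold for every $m\ge2$, uniformly in $\bar\varphi$;*
- *$\mathcal R\ge cn^{-1/\gamma}$ for some $c>0$ and all large $n$.*

Here $\ell^\star=0$ for $\alpha=1/2$, so the bound $\mathcal R\lesssim\ell^\star+\delta_{n,m}$ fails whenever $m<2\gamma$.

The idea is that small bumps placed on the $Y_i$ lower $S_n$ by order $n^{-1/\gamma}$, and this pays for a gradient error of that squared size. A tiny high-frequency tag on each bump pattern makes (C2) hold.

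*Proof.* **Construction.** Let $\psi(x)=\sin2\pi x_1$. Fix a smooth $\mathbb Z^d$-periodic function $\chi\ge0$ with $P\chi=1$ that vanishes near the boundary of the unit cube.

For each *scale* $\rho=2^{-k}$ with $k\ge k_0$, put $N_\rho=\lceil\rho^{-2\gamma}\rceil\in[\rho^{-2},\rho^{-4}]$. Divide the torus $\mathbb R^d/\mathbb Z^d$ into the grid cubes $C_j$ of side $\rho$, indexed by $j\in\{1,\dots,1/\rho\}^d$. For each set $A$ of at most $N_\rho$ indices, define the smooth periodic functions
$$
b_A=\rho^2\chi(x/\rho)\sum_{j\in A}\mathbf 1_{C_j},\qquad w_A=\rho^{14}\sum_{j\in A}\sin(2\pi\rho^{-4}j\cdot x),\qquad f_{\rho,A}=\kappa(\rho\psi+b_A+w_A).
$$
Let $\mathcal H$ consist of all the $f_{\rho,A}$ together with $0$, to which we give scale $0$. Put $\mathcal F=\varphi_0+\mathcal H$.

For $i=0,1,2$ we have $|\nabla^ib_A|\le C\rho^{2-i}$ and $|\nabla^iw_A|\le C\rho^{10-5i}$. So we can fix $\kappa\in(0,1)$ small enough that every $f\in\mathcal H$ of scale $\rho$ satisfies
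$$
|f|\le\rho,\qquad|\nabla f|^2\le\kappa\rho^2/2,\qquad\|\nabla^2f\|_{\rm op}\le1/2.\tag{14}
$$
The set $\mathcal H$ is compact in the uniform norm, so a minimizer $\hat\varphi$ exists.

The support of $b_A$ has $P$-measure at most $\rho^{20}$, and the frequencies in $w_A$ are orthogonal. Therefore
$$
\|b_A\|+\|w_A\|\le C\rho^{12},\qquad\|\nabla b_A\|\le C\rho^{11},\qquad\|\nabla w_A-\nabla w_{A'}\|\ge\rho^{10}\quad(A\ne A').\tag{15}
$$
If $k_0$ is large, every $f\in\mathcal H$ of scale $\rho$ then satisfies
$$
\|\nabla f\|\ge c\rho,\qquad\|\nabla f-\nabla f'\|\ge c\rho^{10}\quad\text{for all }f'\in\mathcal H\setminus\{f\}.\tag{16}
$$
For equal scales this follows from (15). For different scales, $|\rho-\rho'|\ge\frac12\max(\rho,\rho')$, so the term $(\rho-\rho')\nabla\psi$ dominates the others, which are $O(\max(\rho,\rho')^5)$ in $L^2(P)$.

For $M\ge1$, call $f_{\rho,A}$ *coarse* if $N_\rho\le M$, and *fine* otherwise. Coarse functions have $\rho\ge M^{-1/2}$, so there are at most $\exp(CM\log2M)$ of them.

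**Condition (E).** Take $M$ to be a large multiple of $h^{-\gamma}$. A fine function is uniformly within $C\rho^2\le h/2$ of the segment $[0,1]\psi$. Covering this segment and listing the coarse functions proves (E). For $h\ge1$, one ball suffices.

**First half of (C2).** It is enough to treat $m=2$. By (14), we may assume $\tau\le1$. Fix $\bar f\in\mathcal H$. We must cover the functions $t(f-\bar f)$ with $f\in\mathcal H$, $t\in[0,1]$ and $t\|\nabla f-\nabla\bar f\|\le\tau$.

Take $M$ to be a large multiple of $(\tau/h)^2$. If $f=f_{\rho,A}\ne\bar f$ is fine, then (15) and (16) give
$$
t\|b_A+w_A\|\le C\tau\rho^2\le C\tau N_\rho^{-1/2}\le h/2.
$$
So $t(f-\bar f)$ is within $h/2$ of the parallelogram $[0,1]\psi-[0,1]\bar f$. The same is true for $f=0$ and $f=\bar f$. Each coarse $f$ contributes one segment of bounded length. The total entropy is at most $C(\tau/h)^2\log_+(1/h)$.

**Second half of (C2).** Here $Q=P$. Let $g,g'$ belong to the convex hull of $\mathcal F$, and put $x=\nabla g^*(y)$ and $x'=\nabla g'^*(y)$. The definition of the conjugate and the Hessian bound give
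$$
(g'-g)(x')\le g^*(y)-g'^*(y)\le(g'-g)(x),\qquad|\nabla g(x)-\nabla g'(x)|\le\tfrac32|x-x'|.
$$
The maps $\nabla g$ and $\nabla g'$ induce diffeomorphisms of the torus with Jacobians in $[2^{-d},2^d]$. Changing variables yields
$$
\|g^*-g'^*\|\le C\|g-g'\|,\qquad\|\nabla g-\nabla g'\|\le C\|\nabla g^*-\nabla g'^*\|.
$$
So $B_\tau^*$ lies in a $C$-Lipschitz image of $B_{C\tau}$, and the second half follows from the first.

**The lower bound.** By (6) and (13), for $f\in\mathcal H$,
$$
(P_n-Q_n)f\le S_n(\varphi_0+f)-S_n(\varphi_0)\le(P_n-Q_n)f+\sup|\nabla f|^2.\tag{17}
$$
For large $n$, let $\rho$ be the largest scale with $N_\rho\ge n$. Then $\rho^2\ge n^{-1/\gamma}/4$. Let $A$ index the cubes containing $Y_1,\dots,Y_n$.

We have $\mathbb EQ_nb_A=\rho^2$. Since $A$ is independent of the $X_i$, (15) gives $\mathbb EP_nb_A\le C\rho^{12}$. Also $\mathbb E(P_n-Q_n)\psi=0$ and $|w_A|\le\rho^{10}$. Comparing $\hat\varphi$ with $\varphi_0+f_{\rho,A}$, and using (14) and (17), we get
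$$
\mathbb E[S_n(\hat\varphi)-S_n(\varphi_0)]\le-\kappa\rho^2+C\rho^{10}+\kappa\rho^2/2\le-cn^{-1/\gamma}.
$$

Now let $\hat\rho$ be the scale of $\hat\varphi-\varphi_0$, and put $Z=(P_n-Q_n)\psi$, so that $\mathbb EZ^2=1/n$. The left inequality in (17) gives
$$
S_n(\hat\varphi)-S_n(\varphi_0)\ge-\hat\rho|Z|-C\hat\rho^2\ge-Z^2-C'\hat\rho^2.
$$
Hence $C'\,\mathbb E\hat\rho^2\ge cn^{-1/\gamma}-1/n$. Since $\gamma>1$, the first inequality in (16) yields $\mathcal R\ge c'n^{-1/\gamma}$ for all large $n$. ∎
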